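\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={15.5cm,23cm}]{geometry}
\usepackage{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{assL}{Assumption L}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
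\newcommand{\cN}{\mathcal{N}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title{Boundary strata and affine lines on log Calabi-Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the logarithmic analogue of the density problem for rational curves on
Calabi-Yau manifolds. Let $U$ be an affine variety which is the complement of a
log canonical anticanonical divisor $D$ in a rationally connected manifold. We
prove that every affine line in $U$, or in the smooth locus of $D$, lies in the
closure of a divisor of $U$ swept out by affine lines. There are two main
consequences. First, if affine lines are Zariski dense in a single boundary
stratum, then they are Zariski dense in $U$. Second, for $D$ simple normal
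crossings, they are Zariski dense whenever the minimal strata are elliptic
curves or K3 surfaces, whatever the dimension of $U$. This settles the problem
for all such threefolds whose boundary has no triple point.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A simply connected projective Calabi-Yau manifold is expected to contain a
Zariski dense set of rational curves. Even for K3 surfaces this took four decades
to prove, from the theorem of Bogomolov and Mumford \cite{MM} through
\cite{BHT,LL} to the work of Chen, Gounelas and Liedtke \cite{CGL}. The problem
has a logarithmic version. One replaces the manifold by the complement
$U=X\setminus D$ of an anticanonical divisor, and rational curves by \emph{affine
lines}, that is, images of non-constant morphisms $\AA^1\to U$. The volume form
prevents affine lines from covering $U$. When are they Zariski dense?

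\subsubsection*{The logarithmic density problem}
The answer cannot be ``always'': a torus contains no affine line. For surfaces
whose boundary is a cycle of rational curves, Chen and Zhu \cite{CZ} classified
the genuine log K3 surfaces with infinitely many affine lines. In higher
dimensions there are virtual counts of such curves, see e.g.\ \cite{vGGR}. But
these include multiple covers and curves inside $D$, and so do not directly say
where the affine lines of $U$ lie.

The strata of $D$ are log Calabi-Yau varieties of smaller dimension, and the
minimal ones are compact Calabi-Yau manifolds. It is therefore natural to try to
push curves from a stratum into $U$. Deformation theory alone does not achieve
this. A rational curve in a stratum may be obstructed. It may also have negative
degree on a component of $D$, and then no curve in its class leaves that
component. The purpose of this paper is to show that the passage from a stratum
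to the interior is nevertheless always possible when $U$ is affine.

\subsubsection*{Statement of main results}
We work over $\CC$ with the following class of pairs.

\begin{assL}
$X$ is a smooth projective rationally connected variety of dimension $n\ge2$,
$D\in|-K_X|$, the pair $(X,D)$ is log canonical, and $U=X\setminus D$ is affine.
\end{assL}

Rational connectedness and affineness both hold if $D$ is the support of an
effective ample divisor, the former by \cite{Zhang}. We do not assume that any
component of $D$ is nef, or that $U$ contains a torus.

A variety is \emph{$\AA^1$-uniruled} if it is dominated by a family of affine
lines. Our first result is Theorem~\ref{thm:purity} in the text.

\begin{thmA}
Let $(X,D)$ satisfy Assumption~L. Every affine line in $U$, and every affine line
in the smooth locus of $D$, is contained in the closure of an $\AA^1$-uniruled
prime divisor of $U$.
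\end{thmA}

In particular, affine lines are Zariski dense in $U$ if and only if $U$ has
infinitely many $\AA^1$-uniruled prime divisors. A blow-up extends the result to
strata of any codimension. We write $S^\circ$ for the interior of a stratum $S$,
see \S\ref{subsec:strata}.

\begin{thmB}
Let $(X,D)$ satisfy Assumption~L. If affine lines are Zariski dense in $S^\circ$
for one stratum $S$, then they are Zariski dense in $U$.
\end{thmB}

Thus density of rational curves on a minimal stratum implies density of affine
lines on $U$. When the minimal strata are elliptic curves there is nothing to
start from on them, but we show in Proposition~\ref{prop:rational stratum} that
some two-dimensional stratum then does the job. We obtain an unconditional
statement.

\begin{thmC}
Let $(X,D)$ satisfy Assumption~L, with $D$ simple normal crossings. If a minimal
stratum is an elliptic curve or a K3 surface, then affine lines are Zariski dense
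in $U$. In particular, they are Zariski dense whenever $n=3$ and $D$ has no
triple point.
\end{thmC}

Finally, density spreads out from one member of a family. This reaches minimal
strata of any dimension.

\begin{thmD}
In a family of pairs over a curve as in Assumptions~\ref{ass:setup}, if affine
lines are Zariski dense in one fibre $U_0$, then they are Zariski dense in a very
general fibre $U_t$.
\end{thmD}

As an illustration, consider the complement of $r$ very general hypersurfaces of
total degree $n+1$ in $\PP^n$. Its affine lines are Zariski dense if and only if
$r\le n-1$ (Corollary~\ref{cor:Pn}).

We do not solve the density problem for every pair. If the minimal strata are
abelian surfaces or have dimension at least three, we prove density only under
the hypotheses of Theorems~B and~D. If they are points, density can fail, and
these theorems give sufficient conditions rather than a classification.

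\subsubsection*{The method}
Take a complete family of free rational curves $f:\PP^1\to X$, and let
$z_1,\ldots,z_k\in\CC$ be the points of $f^{-1}(D)$. In \S\ref{sec:schwarz} we
show that $f$ is determined, up to finite ambiguity, by $f(\infty)$ and the $z_j$.
The velocity of $f$ at $\infty$ is therefore a multi-valued vector field on $X$
depending on the $z_j$. It can have poles only along $\AA^1$-uniruled divisors of
$U$. Since poles are detected in codimension one, we get an estimate of Schwarz
type at every point off the closures of these divisors, including points of $D$:
if the $z_j$ tend to zero, so does the velocity. In \S\ref{sec:limits} we violate
this estimate along any given affine line, by attaching rational curves near its
point at infinity and smoothing. The affine line itself is never deformed as an
affine line.

\subsubsection*{Related work}
The closest predecessor is \cite{CZ}. Affine lines in the complement of a smooth
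plane cubic were studied by Takahashi \cite{Takahashi}. On cluster varieties,
$\AA^1$-uniruled divisors arise from changes of torus chart \cite{GHK}; see
\cite{Moraga} for the wider class of cluster type pairs, and \cite{AFMY} for
rational Fano threefolds that admit no such structure. When $K_X+D$ fails to be
nef, bend-and-break methods produce affine lines in $U$ or in some stratum
\cite{KM,LZ,Svaldi}. Those results do not apply when $K_X+D\sim0$.

Several ingredients of the proof have appeared in other settings. The map sending
a based rational curve to the divisor $f^*D$ is familiar from Zastava spaces
\cite{FM}. Hwang, Kebekus and Peternell \cite{HKP} study families of surjective
maps through the associated multi-valued vector fields. Our use of the volume form
to exclude poles along $D$ is a variant of the argument of Keel and Yu on skeletal
curves \cite{KY}. Lemma~\ref{lem:rescaling} is a non-archimedean form of Brody's
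rescaling, and the comb technique in \S\ref{sec:limits} is that of Graber, Harris
and Starr \cite{GHS}.

\section{The basic setup}
\label{sec:setup}

\subsection{Pairs and affine lines}
In order to prove Theorems~A and~D together, we allow a base $T$. In the
\emph{absolute case} $T=\Spec\CC$. In the \emph{relative case} $T$ is a smooth
connected affine curve not isomorphic to $\AA^1$, a condition that can be arranged
by removing a point. In either case every morphism $\AA^1\to T$ is constant.

\begin{assumptions}
\label{ass:setup}
We are given a smooth projective morphism $X\to T$ with rationally connected
fibres of dimension $n\ge2$, and an effective divisor $D\subset X$ containing no
fibre, such that:
\begin{enumerate}
\item There is a rational section $\Omega$ of $\Omega^n_{X/T}$ with divisor $-D$.
\item The pair $(X_t,D_t)$ is log canonical for every closed point $t\in T$.
\item $U=X\setminus D$ is affine.
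\end{enumerate}
\end{assumptions}

These remain in force throughout. They imply that $D$ is reduced, that each of its
components dominates $T$, and that the generic fibre of $(X,D)$ is log canonical.
In the absolute case they amount to Assumption~L.

\begin{definition}
An \emph{affine line} in a variety $V$ is the image of a non-constant morphism
$\AA^1\to V$. An irreducible variety $V$ is \emph{$\AA^1$-uniruled} if there are
an irreducible variety $M$ and a dominant morphism $M\times\AA^1\to V$ that does
not factor through $M$.
\end{definition}

\subsection{Logarithmic forms}
Let $L/k_0$ be a finitely generated extension of fields of characteristic zero, of
transcendence degree $d$. Let $\nu$ be a divisorial valuation of $L/k_0$, that
is, a discrete valuation trivial on $k_0$ whose residue field has transcendence
degree $d-1$. We write $\cO_\nu$ for its valuation ring and
\[
\Lambda_\nu:=\sum_{y\in L^\times}\cO_\nu\cdot\dlog y\ \subseteq\ \Omega^1_{L/k_0}.
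\]
This is the module of forms with logarithmic poles at the generic point of the
corresponding divisor. If $\nu(y_1)\ne0$, and $y_2,\ldots,y_d$ are units with
residues algebraically independent over $k_0$, then
\begin{equation}
\label{eq:basis}
\Lambda_\nu=\cO_\nu\dlog y_1\oplus\cdots\oplus\cO_\nu\dlog y_d.
\end{equation}

\begin{lemma}
\label{lem:log forms}
Let $t$ be a closed or generic point of $T$, and suppose $k_0$ contains its
residue field $\CC(t)$. Let $\Spec L\to X_t$ be a dominant $\CC(t)$-morphism. Then
the pull-back of $\Omega$ to $\Omega^n_{L/k_0}$ lies in $\bigwedge^n\Lambda_\nu$
for every divisorial valuation $\nu$ of $L/k_0$.
\end{lemma}

\begin{proof}
Since $(X_t,D_t)$ is log canonical, on a log resolution $\Omega$ has at most simple
poles, along a simple normal crossings divisor. Near the centre of $\nu$ we can
thus write $\Omega=h\cdot\dlog y_1\wedge\cdots\wedge\dlog y_n$, with the $y_i$
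local coordinates and $h$ regular.
\end{proof}

\begin{lemma}
\label{lem:not uniruled}
Neither $U$ nor any closed fibre $U_t$ is $\AA^1$-uniruled. In particular, every
$\AA^1$-uniruled prime divisor of $U$ dominates $T$.
\end{lemma}

\begin{proof}
Affine lines lie in fibres, so it suffices to treat $U_t$. Let
$g:M\times\AA^1\to U_t$ be dominant, and let $s$ be the coordinate on $\AA^1$.
Write $g^*\Omega=A+ds\wedge B$, where $A$ and $B$ are polynomials in $s$ whose
coefficients are rational forms on $M$. Lemma~\ref{lem:log forms}, applied to the
divisor $s=\infty$, shows that $sB$ is regular there. Hence $B=0$, that is,
$\iota_{\partial_s}g^*\Omega=0$. As $g$ is generically smooth and $\Omega$ vanishes
nowhere on $U_t$, we get $dg(\partial_s)=0$. Thus $g$ factors through $M$.
\end{proof}

\begin{lemma}
\label{lem:spread}
Let $\kappa\supseteq\CC$ be a field, $\ell:\AA^1_\kappa\to U_\kappa$ a non-constant
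$\kappa$-morphism, and $\xi\in U$ the image of $\ell(0)$. Then $\xi$ is not the
generic point of $U$. If $\xi$ has codimension one, its closure is
$\AA^1$-uniruled.
\end{lemma}

\begin{proof}
Spread $\ell$ out to a morphism $M\times\AA^1\to U$, with $M$ the spectrum of a
finitely generated subalgebra of $\kappa$. The closure of the image is irreducible,
is $\AA^1$-uniruled, and contains $\xi$. It is not $U$ by
Lemma~\ref{lem:not uniruled}.
\end{proof}

\section{A Schwarz lemma for free rational curves}
\label{sec:schwarz}

\subsection{Based curves and statement of the estimate}
We use the coordinates $z$ and $s=1/z$ on $\PP^1$, and the base point
$\infty=\{s=0\}$. A non-constant morphism $f:\PP^1\to X$ is \emph{free} if $f^*T_X$
is globally generated. Free morphisms form a smooth open subscheme of
$\Hom(\PP^1,X)$, on which $\ev:f\mapsto f(\infty)$ is smooth \cite[II.3]{Kollar}.

\begin{construction}
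\label{const:family}
A \emph{free family} $Z$ is the locus $\ev^{-1}(U)$ in a connected component of the
scheme of free morphisms. It is smooth and irreducible, and
\begin{equation}
\label{eq:dim}
\dim Z=\dim X+k,\qquad k:=\deg f^*T_X=\deg f^*D.
\end{equation}
For $f\in Z$ let $z_1,\ldots,z_k\in\CC$ be the points of $f^*D$, repeated according
to multiplicity. Their elementary symmetric functions $e_1,\ldots,e_k$ are regular
functions on $Z$. We set
\[
\rho(f):=\max_j|z_j|,\qquad
v(f):=df(\partial_s)|_{s=0}\in T_{X/T}|_{f(\infty)}.
\]
The group $\GG_m$ acts on $Z$ by $f(z)\mapsto f(z/\lambda)$. The map $\ev$ is
invariant, $e_i$ has weight $i$, and $v$ has weight one.
\end{construction}

Fix a hermitian metric on $X$. This section is devoted to the following estimate.

\begin{theorem}
\label{thm:schwarz}
For every free family $Z$ there is a closed subset $F_Z\subset X$, a finite union of
closures of $\AA^1$-uniruled prime divisors of $U$, with the following property.
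For each compact set $K\subset X\setminus F_Z$ there is a constant $c$ such that
\[
\|v(f)\|\le c\cdot\rho(f)\qquad\text{for all $f\in Z$ with $f(\infty)\in K$.}
\]
\end{theorem}

It is essential for us that $K$ is allowed to meet $D$.

\subsection{Rescaling}
Fix a closed embedding $U\subseteq\AA^N$, with coordinates $x_1,\ldots,x_N$. For a
field $L\supseteq\CC$ and $f\in Z(L)$, expand
\[
x_i\circ f=\sum_{j\ge0}a_{ij}s^j,\qquad a_{ij}\in L.
\]
Put $\Pi(s):=\prod_j(1-z_js)=1-e_1s+\cdots\pm e_ks^k$. Then $f$ maps
$\Spec L[s,\Pi^{-1}]$ to $U$, so that
\begin{equation}
\label{eq:denominator}
x_i\circ f\in L[s,\Pi^{-1}].
\end{equation}

\begin{lemma}
\label{lem:rescaling}
Let $\nu$ be a discrete valuation of $L$, trivial on $\CC$. Suppose that
$f(\infty)\in U(\cO_\nu)$ and $e_1,\ldots,e_k\in\cO_\nu$, and let $\xi\in U$ be the
image of the closed point of $\Spec\cO_\nu$. If $\nu(a_{ij})<0$ for some $i,j$, then
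there are a field $\kappa$ and a non-constant morphism
$\ell:\AA^1_\kappa\to U_\kappa$ with $\ell(0)$ lying over $\xi$.
\end{lemma}

\begin{proof}
The polynomial $\Pi$ is a unit in $\cO_\nu[[s]]$. By \eqref{eq:denominator} the
numbers $\nu(a_{ij})$ are therefore bounded below, and $\nu(a_{i0})\ge0$ by
hypothesis. Hence
\[
\delta:=\sup_{i,\ j\ge1}\ \frac{-\nu(a_{ij})}{j}
\]
is positive and is attained, by only finitely many pairs $(i,j)$. Pass to a finite
extension of $(L,\nu)$ containing an element $\lambda$ with $\nu(\lambda)=\delta$,
and let $\kappa$ be its residue field. The series $\sum_ja_{ij}\lambda^js^j$ have
integral coefficients. Their reductions are polynomials in $\kappa[s]$, not all
constant. They satisfy the equations of $U$, and so define $\ell$.
\end{proof}

\begin{proposition}
\label{prop:finite}
The morphism $(\ev,e_1,\ldots,e_k):Z\to X\times\AA^k$ is dominant and generically
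finite.
\end{proposition}

\begin{proof}
Let $L=\CC(Z)$, and let $f\in Z(L)$ be the generic point. Since $\ev$ is dominant,
we have a subfield $L':=\CC(X)(e_1,\ldots,e_k)\subseteq L$. A morphism $\PP^1\to X$
is determined by its Taylor series at $\infty$, so $L$ is algebraic over the field
generated by the $a_{ij}$.

Suppose that some $a_{ij}$ is transcendental over $L'$. Then there is a discrete
valuation $\nu$ of $L$, trivial on $L'$, with $\nu(a_{ij})<0$.
Lemma~\ref{lem:rescaling} applies with $\xi$ the generic point of $U$,
contradicting Lemma~\ref{lem:spread}. Thus $L/L'$ is algebraic. By \eqref{eq:dim},
the $e_i$ are then algebraically independent over $\CC(X)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:schwarz}}
Let $L$ be the field obtained by adjoining $z_1,\ldots,z_k$ to $\CC(Z)$, and let
$f\in Z(L)$ be the tautological point. By Proposition~\ref{prop:finite}, the $z_j$
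are algebraically independent over $\CC(X)$, and $L$ is finite over
$\CC(X)(z_1,\ldots,z_k)$. Let $Y$ be the normalization of
$X\times\Spec\CC[z_1,\ldots,z_k]$ in $L$, with projection $p:Y\to X$. The velocity
$v$ is a rational section of the vector bundle $p^*T_{X/T}$.

For a prime divisor $P\subset Y$, write $\nu=\ord_P$, and let $\xi\in X$ be the image
of the generic point of $P$. As $Y$ is finite over $X\times\AA^k$, the point $\xi$
has codimension at most one.

\medskip
\noindent{\bf Step 1.} \emph{Poles over $U$.}
Suppose that $\xi\in U$ and that $v$ has a pole along $P$. In the coordinates $x_i$
the components of $v$ are the $a_{i1}$, so $\nu(a_{i1})<0$ for some $i$. By
Lemmas~\ref{lem:rescaling} and~\ref{lem:spread}, $\xi$ is the generic point of an
$\AA^1$-uniruled prime divisor of $U$.

\medskip
\noindent{\bf Step 2.} \emph{There are no poles over $D$.}
Suppose $\xi\in D$. Then $\xi$ is the generic point of a component $D_1$ of $D$, and
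$P$ dominates $D_1\times\AA^k$. Hence $\nu$ is trivial on
\[
k_0:=\CC(T)(z_1,\ldots,z_k),
\]
and is a divisorial valuation of $L/k_0$. Choose $y_1,\ldots,y_n\in\cO_{X,\xi}$ such
that $y_1$ is a uniformizer and the residues of $y_2,\ldots,y_n$ form a transcendence
basis of $\CC(D_1)$ over $\CC(T)$. These are local coordinates for $X/T$ at $\xi$,
and
\[
\Omega=h\cdot\dlog y_1\wedge\cdots\wedge\dlog y_n,\qquad h\in\cO_{X,\xi}^\times.
\]
We view $h$ and the $y_i$ as elements of $L$ by means of $p$. By \eqref{eq:basis},
the $\dlog y_i$ form a basis of $\Lambda_\nu$.

Now pull $\Omega$ back along the whole curve $f$, as a form relative to $k_0$:
\[
f^*\Omega=A(s)+ds\wedge B(s),
\]
where $A\in\Omega^n_{L/k_0}\otimes_LL[s,\Pi^{-1}]$ and
$B\in\Omega^{n-1}_{L/k_0}\otimes_LL[s,\Pi^{-1}]$. Setting $s=0$ gives
\begin{equation}
\label{eq:B0}
B(0)=\iota_v\Omega
=h\sum_{i=1}^n(-1)^{i-1}\,\frac{dy_i(v)}{y_i}\bigwedge_{m\ne i}\dlog y_m.
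\end{equation}
Let $\tilde\nu$ be the Gauss extension of $\nu$ to $L(s)$, so that
$\tilde\nu(\sum b_js^j)=\min_j\nu(b_j)$. This is a divisorial valuation of
$L(s)/k_0$, and $\Lambda_{\tilde\nu}$ has the basis
$\dlog y_1,\ldots,\dlog y_n,ds$. By Lemma~\ref{lem:log forms},
$f^*\Omega\in\bigwedge^n\Lambda_{\tilde\nu}$.

Thus each coefficient of $B(s)$ with respect to the forms
$\bigwedge_{m\ne i}\dlog y_m$ is a fraction $Q(s)/\Pi(s)^d$ of non-negative
$\tilde\nu$-value. Since $\tilde\nu(\Pi)=0$, we have $Q\in\cO_\nu[s]$. Since
$\Pi(0)=1$, the value of the fraction at $s=0$ lies in $\cO_\nu$. Comparing with
\eqref{eq:B0}, we find $dy_i(v)/y_i\in\cO_\nu$ for all $i$. In particular, $v$ is
regular along $P$.

\medskip
\noindent{\bf Step 3.} \emph{The estimate.}
The section $v$ has finitely many polar divisors. Let $F_Z$ be the union of the
closures of their images in $X$. By Steps~1 and~2, this set has the required form.
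Because $Y$ is normal, $v$ is regular on all of $p^{-1}(X\setminus F_Z)$.

Let $X'\subseteq X\setminus F_Z$ be affine and open, and let $y\in\cO(X')$. The
function $u:=dy(v)\in\CC(Z)$ is regular on $p^{-1}(X')$. It is therefore integral
over the normal domain $\cO(X')[e_1,\ldots,e_k]$. Its minimal polynomial over the
fraction field gives a relation
\begin{equation}
\label{eq:integral}
u^m+c_1u^{m-1}+\cdots+c_m=0,\qquad c_i\in\cO(X')[e_1,\ldots,e_k].
\end{equation}
Since $u$ has weight one and the minimal polynomial is unique, $c_i$ is homogeneous
of weight $i$. All terms of \eqref{eq:integral} are regular on $Z\cap\ev^{-1}(X')$,
so the relation holds at every point $f$ of this set.

If $f(\infty)$ stays in a compact subset of $X'$, homogeneity gives
$|c_i(f)|\le(c'\rho(f))^i$ for some constant $c'$. Then $|u(f)|\le2c'\rho(f)$ by
\eqref{eq:integral}. Finally, cover $K$ by finitely many compact subsets of such sets
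$X'$, and let $y$ run through generators of $\cO(X')$. \qed

\section{Affine lines as limits of free curves}
\label{sec:limits}

\subsection{The construction}
In this subsection we are in the absolute case, and degrees refer to a fixed ample
divisor on $X$. We start with a standard property of rationally connected manifolds.

\begin{lemma}
\label{lem:teeth}
There is a number $d_0$ such that every non-zero tangent vector of $X$ is tangent to
a free unramified morphism $\PP^1\to X$ of degree at most $d_0$.
\end{lemma}

\begin{proof}
Finitely many jets of a morphism $\varphi:\PP^1\to X$ can be prescribed arbitrarily,
by weak approximation at places of good reduction \cite{HT}. Prescribe the given
vector as the $1$-jet at $0$, and prescribe very general values at four further
points. By generic smoothness, $H^0(\varphi^*T_X)$ surjects onto the sum of the fibres
at these four points. Hence $H^1(\varphi^*T_X(-4))=0$.

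Among the nearby morphisms with the same $1$-jet at $0$, those ramified at a given
point $a\ne0$ therefore have codimension $n\ge2$. So we may take $\varphi$
unramified. The same vanishing shows that the map taking a morphism to its $1$-jet at
$0$ is smooth at $\varphi$. Thus the vectors realized in degree at most $d$ by
unramified morphisms with $H^1(\varphi^*T_X(-4))=0$ form a Zariski open set. These
sets increase with $d$ and cover the complement of the zero section, which is
noetherian.
\end{proof}

We recall the deformation theory of combs, see \cite[\S2]{GHS} and in particular
Lemma~2.6 there. Let $h$ be an unramified morphism from a proper nodal curve $C$ to a
smooth variety. Its normal sheaf $\cN_h$ is locally free. If $H^1(\cN_h)=0$, then the
deformation space of $h$, with varying domain, is smooth with tangent space
$H^0(\cN_h)$. For a smooth component $C'\subseteq C$, the sheaf $\cN_h|_{C'}$ consists
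of the rational sections of the normal bundle of $C'$ with at most a simple pole at
each node, in the direction of the other branch. A first order deformation smooths a
node exactly when this pole is present.

\begin{proposition}
\label{prop:limit}
Let $g:\PP^1\to X$ be a non-constant morphism that maps $\PP^1\setminus\{z=0\}$ either
into $U$ or into the smooth locus of $D$. Then there is a sequence of free morphisms
$f_m:\PP^1\to X$ of bounded degree, with $f_m(\infty)\in U$, such that
\[
f_m(\infty)\to g(\infty),\qquad v(f_m)\to dg(\partial_s)|_{s=0},\qquad\rho(f_m)\to0.
\]
\end{proposition}

\begin{proof}
We treat the case $g(\PP^1)\subseteq D$ first. Fix $\epsilon>0$.

\medskip
\noindent{\bf Step 1.} \emph{The comb.}
Let $\sigma$ be a section of $\cO_X(D)$ with divisor $D$. Its differential gives a map
$d\sigma:g^*T_X\to g^*\cO_X(D)$, which is surjective away from $z=0$. Let $\cE$ be the
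kernel and $\cL$ the image. Then $\cE$ is a subbundle, $\cL$ is a line bundle, and
\begin{equation}
\label{eq:EL}
0\longrightarrow\cE\longrightarrow g^*T_X\longrightarrow\cL\longrightarrow0
\end{equation}
is exact. Write $\cE=\bigoplus_i\cO(b_i)$ and $\cL=\cO(b)$.

Choose distinct points $a_j$ with $0<|a_j|<\epsilon$, and non-zero vectors
$\xi_j\in T_X|_{g(a_j)}$, as follows. For each $i$, take $\max(0,-b_i)$ points with
$\xi_j$ in the summand $\cO(b_i)$. Take $\max(0,-b)$ further points with
$\xi_j\notin\cE$. The number of points does not depend on $\epsilon$.

Let $\Gamma\subset\PP^1\times X$ be the graph of $g$; its normal bundle is $g^*T_X$. At
$(a_j,g(a_j))$ attach a curve $C_j\to\{a_j\}\times X$ tangent to $\xi_j$, as provided
by Lemma~\ref{lem:teeth}. This gives an unramified morphism
$h:C=\Gamma\cup\bigcup_jC_j\to\PP^1\times X$, whose degree is bounded independently of
$\epsilon$.

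\medskip
\noindent{\bf Step 2.} \emph{The normal sheaf.}
The sequence \eqref{eq:EL} extends to an exact sequence
\[
0\longrightarrow\cE^+\longrightarrow\cN_h|_\Gamma
\stackrel{d\sigma}{\longrightarrow}\cL^+\longrightarrow0,
\]
where $\cE^+=\bigoplus_i\cO(\max(b_i,0))$ and $\cL^+=\cO(\max(b,0))$. The two sequences
agree away from the $a_j$. Thus $\cN_h|_\Gamma$ is globally generated, and
$H^0(\cN_h|_\Gamma)\to H^0(\cL^+)$ is surjective.

The bundle $\cN_h|_{C_j}$ contains the globally generated normal bundle of $C_j$ as a
subsheaf of full rank. Hence its twist by $\cO_{C_j}(-1)$ has no $H^1$. It follows that
$H^0(\cN_h)\to H^0(\cN_h|_\Gamma)$ is surjective and that, for the point
$\infty\in\Gamma$,
\begin{equation}
\label{eq:H1}
H^1(\cN_h)=H^1(\cN_h(-\infty))=0.
\end{equation}

\medskip
\noindent{\bf Step 3.} \emph{Choice of the smoothing.}
Let $K_\epsilon:=\{|z|\ge\epsilon\}\subset\PP^1$, a closed disk around $\infty$. The line
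bundle $\cL^+$ has a section with no zero outside $z=0$. By Step~2, the sections
$\eta\in H^0(\cN_h)$ for which $d\sigma(\eta|_\Gamma)$ has no zero on $K_\epsilon$
therefore form a non-empty set. It is open in the classical topology.

On the other hand, the sections that smooth all nodes form a dense Zariski open set,
since $\cN_h|_\Gamma$ is generated by $H^0(\cN_h)$. Choose $\eta$ in both sets. By
\eqref{eq:H1}, it is tangent to a holomorphic one-parameter deformation $h_\tau$ of $h$.

For small $\tau\ne0$, the domain of $h_\tau$ is smooth and maps with degree one to $\PP^1$.
So $h_\tau$ is the graph of a morphism $f_\tau:\PP^1\to X$. By \eqref{eq:H1} and
semicontinuity, $H^1(f_\tau^*T_X(-1))=0$, so $f_\tau$ is free.

Over a neighbourhood of $K_\epsilon$ there are no nodes. There $f_\tau(z)$ is holomorphic
in $(\tau,z)$, with $f_0=g$ and $\partial_\tau f_\tau|_{\tau=0}=\eta|_\Gamma$. In a local
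trivialization of $\cO_X(D)$ we get
\[
\sigma\circ f_\tau=\tau\cdot\big(d\sigma(\eta|_\Gamma)+O(\tau)\big)
\qquad\text{on $K_\epsilon$.}
\]
Hence $f_\tau(K_\epsilon)\subset U$ for small $\tau\ne0$. In other words,
$f_\tau(\infty)\in U$ and $\rho(f_\tau)<\epsilon$. As $\tau\to0$, the $1$-jet of $f_\tau$
at $\infty$ tends to that of $g$. We obtain $f_m$ by taking $\epsilon=1/m$ and $\tau$
small enough.

\medskip
If instead $g(\PP^1\setminus\{0\})\subset U$, run the same construction with
$\cE=g^*T_X$ and no $\cL$. Any $\eta$ that smooths all nodes will do, because
$g(K_\epsilon)\subset U$ is an open condition.
\end{proof}

\subsection{Proof of Theorem~A}
We return to the general setting of Assumptions~\ref{ass:setup}. Theorem~A is the absolute
case of the following statement.

\begin{theorem}
\label{thm:purity}
Let $t\in T$ be a closed point. Every affine line in $U_t$, or in the smooth locus of $D_t$,
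is contained in the closure in $X$ of an $\AA^1$-uniruled prime divisor of $U$.
\end{theorem}

\begin{proof}
Let $\ell:\AA^1\to X_t$ parametrize the affine line, and let $a\in\CC$ be a point with
$\ell'(a)\ne0$. The map $s\mapsto\ell(a+s)$ extends to a morphism $g:\PP^1\to X_t$, to which
Proposition~\ref{prop:limit} applies.

The resulting morphisms $f_m$ are free in $X_t$, hence free in $X$. They have bounded degree,
so after passing to a subsequence they lie in a single free family $Z$. We have
\[
f_m(\infty)\to\ell(a),\qquad v(f_m)\to\ell'(a)\ne0,\qquad\rho(f_m)\to0.
\]
By Theorem~\ref{thm:schwarz}, this is possible only if $\ell(a)\in F_Z$.

There are countably many free families, and uncountably many choices of $a$. Hence one
irreducible component of one of the sets $F_Z$ contains $\ell(a)$ for infinitely many $a$. It
then contains the whole affine line.
\end{proof}

\section{Density of affine lines}
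\label{sec:density}

We are in the absolute case until \S\ref{subsec:families}.

\subsection{From a stratum to the interior}
\label{subsec:strata}
A \emph{stratum} of $(X,D)$ is $X$ itself, or an irreducible component $S$ of an intersection
$D_1\cap\cdots\cap D_r$ of components of $D$ that are smooth and meet transversally at every
point of $S$. Since $(X,D)$ is log canonical, no further component of $D$ contains $S$. We write
$\partial S$ for the divisor cut out on $S$ by the remaining components, and
$S^\circ:=S\setminus\partial S$. By adjunction, $K_S+\partial S\sim0$. For $D$ simple normal
crossings these are the usual strata.

\begin{proof}[Proof of Theorem~B]
We may assume that $S$ has codimension $r\ge1$. Suppose first that $r=1$. Then $S^\circ$ lies in
the smooth locus of $D$. The closure of a prime divisor of $U$ meets $S$ in a proper closed
subset, so finitely many such closures cannot contain all affine lines of $S^\circ$. By
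Theorem~A, $U$ has infinitely many $\AA^1$-uniruled prime divisors. Hence affine lines are dense
in $U$.

If $r\ge2$, let $X'\to X$ be the blow-up of $S$, with exceptional divisor $S'$. Let $D'$ be the sum
of $S'$ and the strict transform of $D$. Then $K_{X'}+D'$ is the pull-back of $K_X+D$, and
$X'\setminus D'=U$. So $(X',D')$ satisfies Assumption~L.

The map $(S')^\circ\to S^\circ$ is a torsor under $\GG_m^{r-1}$, and any such torsor over $\AA^1$ is
trivial. Thus the preimage of an affine line in $S^\circ$ is a union of affine lines. It follows
that affine lines are dense in $(S')^\circ$, and we are back in the case $r=1$.
\end{proof}

\subsection{Rational surfaces}
The following lemma is elementary, and we include a proof for completeness. Compare
\cite{Takahashi,CZ}.

\begin{lemma}
\label{lem:surfaces}
Let $S$ be a smooth projective rational surface, and let $E\in|-K_S|$ be an integral curve. Assume
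that $E$ is smooth, or that $E$ is nodal and $S\not\cong\PP^2$. Then $S\setminus E$ contains
infinitely many affine lines.
\end{lemma}

\begin{proof}
If $S=\PP^2$, the cyclic triple cover branched along $E$ is a smooth cubic surface, and the
ramification curve is a smooth anticanonical curve on it. Affine lines in its complement map to
affine lines in $S\setminus E$. So we may assume $S\not\cong\PP^2$.

A $(-1)$-curve meets $E$ transversally in one smooth point. Contracting it leaves $E$ unchanged and
replaces $S\setminus E$ by an open subset. We may thus assume that $S$ is a Hirzebruch surface.

Let $H$ be a divisor of degree one on the fibres of the ruling, with $N:=H\cdot E>0$. Such divisors
exist with $N$ arbitrarily large. Since $H-E$ has degree $-1$ on the fibres, it has no cohomology.
Hence restriction gives an isomorphism
\[
H^0(S,\cO_S(H))\cong H^0(E,\cO_E(H)).
\]
There are at least $N$ smooth points $q\in E$ with $\cO_E(Nq)\cong\cO_E(H)$. For each of them we get
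a divisor $C_q\in|H|$ that meets $E$ only at $q$.

The divisor $C_q$ is the sum of a section and some fibres. A fibre can occur only if $q$ is a
ramification point of the double cover $E\to\PP^1$, and there are at most four of these. For all
other $q$, the curve $C_q\setminus\{q\}$ is isomorphic to $\AA^1$. This gives at least $N-4$ distinct
affine lines.
\end{proof}

\begin{example}
Theorem~B also has content when the boundary is maximal. Let $X\subset\PP^4$ be a smooth cubic
threefold, and let $D=D_1+D_2$ be the sum of two smooth hyperplane sections meeting in an irreducible
nodal cubic curve. Near the node, $D$ has the equation $w(w-xy)=0$ in analytic coordinates. So $(X,D)$
is log canonical, and the node is a log canonical centre. The variety $U$ contains no open torus,
because $X$ is irrational \cite{CG}. Lemma~\ref{lem:surfaces} applies to the stratum $D_1$, so affine
lines are dense in $U$.
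\end{example}

\subsection{Elliptic minimal strata}
We now assume that $D$ has simple normal crossings, and use two known facts about such pairs. First,
all minimal strata are birational to each other \cite[Thm.~4.40]{KollarSing}. Second, let $W$ be a
stratum such that the dual complex $\Delta$ of $\partial W$ has dimension at least two. Then there is
a surjection $\pi_1(W)\to\pi_1(\Delta)$ \cite[Thm.~2]{KX}.

\begin{proposition}
\label{prop:rational stratum}
If a minimal stratum is an elliptic curve, then there is a two-dimensional stratum $S$ such that $S$ is
rational and $\partial S$ is a smooth connected curve.
\end{proposition}

\begin{proof}
All minimal strata are elliptic curves. For a stratum $V$ with $\partial V\ne\emptyset$ we shall use the
sequence
\begin{equation}
\label{eq:boundary}
0\longrightarrow\cO_V(K_V)\longrightarrow\cO_V\longrightarrow\cO_{\partial V}\longrightarrow0.
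\end{equation}

\medskip
\noindent{\bf Step 1.} \emph{Rational quotients of strata.}
Let $V\dashrightarrow B$ be the maximal rationally connected fibration of a stratum $V$. It restricts to
a proper morphism between dense open subsets, and $B$ is not uniruled \cite{GHS}.

Let $V'\subseteq V$ be a stratum that meets this open subset and dominates $B$, with
$\partial V'\ne\emptyset$. Since $-K_{V'}$ is effective and non-zero, $V'$ is uniruled. A rational curve
through a very general point of $V'$ lies in a fibre over $B$. It is free, so it has positive degree on
$-K_{V'}\sim\partial V'$. Hence a component of $\partial V'$ dominates $B$.

By descending induction, a minimal stratum dominates $B$. Thus either $V$ is rationally connected, or $B$
is an elliptic curve. Holomorphic forms on $V$ are pulled back from $B$. Therefore $H^i(\cO_V)=0$ for
$i\ge2$, while $h^1(\cO_V)$ equals $0$ in the first case and $1$ in the second.

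Now let $W$ be a rationally connected stratum of the smallest possible dimension $d$. It exists because $X$
is one, and $d\ge2$. If $d=2$, then $W$ is rational, $\partial W$ is smooth, and $\partial W$ is connected by
\eqref{eq:boundary}. In that case we take $S=W$. We suppose from now on that $d\ge3$, and derive a
contradiction.

\medskip
\noindent{\bf Step 2.} \emph{A local system.}
Every stratum $V\subsetneq W$ carries a non-zero holomorphic $1$-form $\alpha_V$, unique up to scale. We claim
that $\alpha_V$ has non-zero restriction to every stratum contained in $V$. We argue by induction on $\dim V$,
so it suffices to consider the components of $\partial V$.

If $\dim V=2$, these components are elliptic curves. They cannot lie in fibres of $V\to B$, whose components
are rational. If $\dim V\ge3$, then $H^1(\cO_V(K_V))=0$ by Serre duality and Step~1, so $\partial V$ is
connected. By Step~1, $\alpha_V$ is non-zero on at least one component of $\partial V$. If it is non-zero on a
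component, then by induction it is non-zero on the intersection with any adjacent component. It is then non-zero
on the adjacent component as well. This proves the claim.

By Hodge symmetry, the one-dimensional spaces $H^1(\cO_V)$ and their restriction maps thus form a local system
$\mathbb{L}$ on the dual complex $\Delta$ of $\partial W$.

\medskip
\noindent{\bf Step 3.} \emph{Cohomology of the boundary.}
We have $H^1(\cO_W)=0$ and $H^2(\cO_W(K_W))\cong H^{d-2}(\cO_W)^*=0$. So \eqref{eq:boundary} gives
$H^1(\cO_{\partial W})=0$. On the other hand, the spectral sequence
\[
E_1^{p,q}=\bigoplus_{\operatorname{codim}_WV=p+1}H^q(\cO_V)\ \Longrightarrow\ H^{p+q}(\cO_{\partial W})
\]
degenerates at $E_2$ \cite[Prop.~1.5]{Friedman}. Therefore
\[
H^1(\Delta,\CC)=0,\qquad H^0(\Delta,\mathbb{L})=0.
\]
If $d=3$, then $\Delta$ is a connected graph, and the first equality says that it is a tree. If $d\ge4$, then
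$\dim\Delta=d-2\ge2$. Since $W$ is rationally connected, it is simply connected, and hence so is $\Delta$. In both
cases $\mathbb{L}$ is trivial, contradicting the second equality.
\end{proof}

\begin{proof}[Proof of Theorem~C]
If a minimal stratum is an elliptic curve, combine Proposition~\ref{prop:rational stratum},
Lemma~\ref{lem:surfaces} and Theorem~B. If a minimal stratum $S$ is a K3 surface, then $S^\circ=S$. Every complex
projective K3 surface contains infinitely many rational curves \cite{CGL}, so Theorem~B applies again.

Finally, let $n=3$, and suppose that $D$ has no triple point. If $D$ is singular, its double curves are minimal strata
with trivial canonical class, hence elliptic curves. If $D$ is smooth, then $K_D\sim0$, and $H^1(\cO_D)=0$ by
\eqref{eq:boundary}. So $D$ is a K3 surface.
\end{proof}

\subsection{Families}
\label{subsec:families}

\begin{proof}[Proof of Theorem~D]
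By Lemma~\ref{lem:not uniruled}, the closure of an $\AA^1$-uniruled prime divisor of $U$ does not contain the fibre $X_0$.
If affine lines are dense in $U_0$, Theorem~\ref{thm:purity} therefore yields infinitely many distinct such divisors
$F_1,F_2,\ldots$, each dominating $T$.

Outside a countable set of $t\in T$, the following hold. Each $F_i\cap U_t$ is a non-empty divisor in $U_t$, affine lines
are dense in it, and no two of these divisors have a common component. For such $t$, affine lines are dense in $U_t$.
\end{proof}

\begin{corollary}
\label{cor:Pn}
Let $n\ge2$, and let $D\subset\PP^n$ be the union of very general hypersurfaces of degrees $d_1,\ldots,d_r\ge1$, with
$\sum d_i=n+1$. Affine lines are Zariski dense in $\PP^n\setminus D$ if and only if $r\le n-1$.
\end{corollary}

\begin{proof}
If $r=n+1$, the complement is a torus. If $r=n$, then $D$ consists of a quadric and $n-1$ hyperplanes. The invertible
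functions define a dominant morphism to $\GG_m^{n-1}$ whose general fibre is $\GG_m$. Every affine line lies in a special
fibre, so affine lines are not dense.

Let $r\le n-1$. Refine $(d_1,\ldots,d_r)$ to a partition of $n+1$ into $n-1$ parts. Choose smooth hypersurfaces of these
degrees, defined over $\QQ$, whose union has simple normal crossings. Their intersection is an elliptic curve, so Theorem~C
applies to their union. Multiply their equations in groups to obtain forms $P_1,\ldots,P_r$ of degrees $d_1,\ldots,d_r$.

Let $Q_1,\ldots,Q_r$ be forms of the same degrees, with coefficients algebraically independent over $\QQ$. The divisors
$\prod_i(P_i+tQ_i)=0$ satisfy Assumptions~\ref{ass:setup} over a suitable open neighbourhood of $0\in\AA^1$. By Theorem~D,
affine lines are dense in the complement for very general $t$. For such $t$, the coefficients of the $P_i+tQ_i$ are again
algebraically independent.

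Any two tuples of forms with algebraically independent coefficients are conjugate under an automorphism of $\CC$. Density of
affine lines is preserved by such automorphisms, so it holds for all these tuples.
\end{proof}

\end{document}
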